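\documentclass{article}

\usepackage{amsmath,amssymb}

\def\cA{{\cal A}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\RP{{\mathbf{R}^+}}

\begin{document}

\title{On Volterra integral operators admitting a Muckenhoupt-type criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all kernels, of arbitrary sign, for which the norm of a Volterra operator between weighted $L_p$ and $L_q$ spaces on $(0,+\infty)$ is equivalent to the Muckenhoupt-type functional, uniformly in the weights. The class is the same for all $1<p<\infty$, $0<q<\infty$. It is described by a strict form of Hadamard's determinant inequality. For nonnegative kernels it is described by one pointwise inequality, expressing finiteness of the tropical rank up to a constant. In particular, if the Muckenhoupt-type condition is uniformly necessary, then it is also sufficient. Applications are given to analytic kernels, to convolutions, and to multipliers in weighted Sobolev spaces of fractional order.
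\end{abstract}

{\bf 1.} A central problem on Hardy-type inequalities is to find the weights $u,v$ for which a given Volterra operator
$$
(\cA f)(x)=\int_0^x A(x,t)f(t)\,dt,\qquad x\in\RP=(0,+\infty),
$$
obeys the estimate
$$
\|v\cA f\|_q\le c\|uf\|_p. \eqno(1)
$$
Unless stated otherwise, $1<p<\infty$, $p'=p/(p-1)$ and $0<q<\infty$. The weights are arbitrary measurable functions with $0\le v<\infty$, $0<u\le\infty$. The kernel is complex-valued, measurable, and bounded on compact subsets of $\Delta=\{(x,t):0<t<x\}$. It is enough to have this boundedness after division by a product $a(x)b(t)$ of positive functions, since such a factor is absorbed by the weights. The best constant in (1) is denoted by $\|\cA\|$. We put $\|\cA\|=\infty$ unless the integral converges absolutely a.e.\ on $\{v>0\}$ whenever $uf\in L_p$.

For an interval $I=(a,b)\subset\RP$ let
$$
M(I)=\sup_{a<r<b}\left(\int_r^b\left(\int_a^r\left|\frac{v(x)A(x,t)}{u(t)}\right|^{p'}dt\right)^{q/p'}dx\right)^{1/q}.
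$$
Put
$$
M=M(\RP)\quad(p\le q),\qquad M=\sup\Big(\sum_k M(I_k)^\rho\Big)^{1/\rho}\quad(q<p), \eqno(2)
$$
where $1/\rho=1/q-1/p$ and the supremum is over finite families of disjoint intervals. The classical solutions of the problem can be written as
$$
c_1M\le\|\cA\|\le c_2M, \eqno(3)
$$
with positive constants independent of the weights. We call (3) the {\it Muckenhoupt-type criterion}.

For $A=1$ this is the weighted Hardy inequality \cite{Mu,Maz,Saw}. The criterion was extended to Riemann--Liouville kernels $(x-t)^\alpha$, $\alpha\ge0$, and to increasing doubling convolution kernels \cite{MRS,St}. Next came nonnegative kernels with $A(x,t)\asymp A(x,r)+A(r,t)$, $t<r<x$ \cite{BK,Oin93}; for $q<1$ see \cite{Lai,Kr}. Oinarov \cite{Oin07} then proved (3) for $p\le q$ in an increasing scale of classes ${\cal O}_n^\pm$. On each {\it corner} $(r,+\infty)\times(0,r)$, all these kernels are uniformly comparable with a sum of a bounded number of nonnegative products $\alpha(x)\beta(t)$. Rychkov \cite{Ry1,Ry2,Ry3} treated the sign-changing kernels $\sum a_k(x)t^k$ under restrictions of doubling type on $u$. For $p=q=2$ such kernels are also closely related to the Carleson embedding theorem with matrix weights \cite{CT}.

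These works give conditions on the kernel that are sufficient for a criterion to hold. The present paper determines exactly the kernels for which (3) is true. We know of no earlier description of this class for any $p,q$.

\medskip
{\bf 2.} A {\it section} of $A$ is a matrix $S=(A(x_k,t_i))$, $k=1\ldots l$, $i=1\ldots n$, in which every $t_i$ is smaller than every $x_k$. The words ``almost every section'' refer to Lebesgue measure in the variables $x_k,t_i$. Our main results are the next two theorems.

\medskip
{\bf Theorem 1.} {\it The following properties of a kernel $A$ are equivalent.

{\rm(a)} For one pair $p,q$ there is $c$ such that $M(\RP)\le c\|\cA\|$ for all weights.

{\rm(b)} The criterion {\rm(3)} holds for every pair $p,q$.

{\rm(c)} There are $n\ge2$ and $\theta<1$ such that, for every $l$, almost every $l\times n$ section $S$ and all $\lambda_1,\ldots,\lambda_l\ge0$, the Gram matrix $G_{ij}=\sum_k\lambda_kS_{ki}\overline{S_{kj}}$ satisfies
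$$
\det G\le\theta\,G_{11}\cdots G_{nn}. \eqno(4)
$$}

Denote the class of these kernels by $\cM$.

\medskip
{\bf Theorem 2.} {\it A nonnegative kernel belongs to $\cM$ if and only if there are $n\ge2$ and $C\ge1$ such that almost every $n\times n$ section satisfies
$$
\prod_{i=1}^nA(x_i,t_i)\le C\sum_{\pi\ne{\rm id}}\ \prod_{i=1}^nA(x_i,t_{\pi(i)}), \eqno(5)
$$
where $\pi$ runs over permutations. If $A\in\cM$ is of arbitrary sign, then $|A|$ satisfies {\rm(5)}.}

\medskip
{\bf Remarks.} 1) With $\theta=1$, (4) is Hadamard's inequality and always holds. A degenerate kernel $\sum_{k<n}a_k(x)b_k(t)$ with $n-1$ terms satisfies (4) with $\theta=0$. Its modulus satisfies (5) with $C=1$, as one sees by expanding a vanishing determinant.

2) Since the points may be relabelled, (5) says that in the matrix $\log S$ no permutation sum exceeds all the others by more than a constant. When this constant is zero, one obtains the definition of tropical rank less than $n$ \cite{DSS}. Condition (5) is unaffected by nonnegative factors $a(x)b(t)$. Up to the value of $C$, it is also preserved by passing to a comparable kernel or to a positive power.

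3) For $p<q$ the upper estimate in (3) holds for every kernel, by the argument of Christ and Kiselev \cite{CK}. For $p=q$ it does not. Indeed, let $p=q=2$, $u=v=1$ and $A=k(x-t)$, where $k(y)=\chi_{(0,1)}(y)/(y\log(e/y))$. Then $M\le1$, although $k$ is not integrable.

4) The class $\cM$ does not reduce to degenerate kernels. Take an infinite matrix of zeros and ones with no $2\times2$ submatrix of zeros. Let $A$ be the corresponding step function on $(2,3)\times(0,1)$, extended by zero. An $n\times n$ submatrix has $O(n^{3/2})$ zeros, so for large $n$ a nonzero diagonal product is reproduced by some transposition. The same is obvious for sections with a repeated row or column. Thus (5) holds. Subsets of the incidence relation of a projective plane with $N$ points give at least $2^{N^{3/2}}$ admissible $N\times N$ zero patterns, whereas matrices of rank at most $m$ have only $2^{O(mN\log N)}$ zero patterns \cite{RBG}. For each $m$ choose a pattern not attained in rank $\le m$, and place these patterns along the diagonal, with ones elsewhere. The resulting $A\in\cM$ is not comparable on $(2,3)\times(0,1)$ with any $|P|^\gamma$, $P$ degenerate, $\gamma>0$.

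5) The theorems concern the uniform estimate (3). Outside $\cM$, criteria of a different form may still exist.

\medskip
{\bf 3.} The upper estimate in (3) rests on the following lemma, which contains neither weights nor exponents. It is similar in spirit to one-sided sparse domination of singular integrals \cite{Le}, but it needs no smoothness.

\medskip
{\bf Lemma 1.} {\it Let $F\ge0$ be integrable on $\Delta$ and satisfy {\rm(5)}. Let $\mu$ be a probability measure on $\RP$ with a positive density, and put
$$
F^*(r)=\sup_{a<r<b}\frac1{\mu((a,b))}\int_r^b\!\!\int_a^rF(x,t)\,dt\,dx.
$$
Then $\iint_\Delta F\le c\int F^*\,d\mu$, where $c$ depends only on $n$ and $C$.}

\medskip
We first deduce from it that
$$
|A|\hbox{ satisfies (5)}\quad\Longrightarrow\quad\|\cA\|\le c_2M. \eqno(6)
$$
Assume $M<\infty$ and write $w=1/u$. Let $v_j$ be the restriction of $v$ to the set $\{v\le j\}\cap(1/j,j)$, and define $w_j$ likewise. Put
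$$
K(x,t)=v_j(x)|A(x,t)|w_j(t)\quad\hbox{if }\lfloor jx\rfloor\ge\lfloor jt\rfloor+2,
$$
and $K=0$ otherwise. This kernel is bounded and has compact support. It satisfies (5) with $3n$ in place of $n$. To see this, take a section of order $3n$ and a point $r$ separating the $t_i$ from the $x_i$. The number $\min(\lfloor jx_i\rfloor-\lfloor jr\rfloor,2)$ is the same for some $n$ indices $i$. On these rows the cut-off depends only on $t$. Apply (5) to these $n$ indices and multiply by the remaining diagonal entries.

By Fatou's lemma it suffices to bound the operator with kernel $K$ independently of $j$. Let $f\ge0$, $\|f\|_p=1$, $h=Kf$, and suppose that $\lambda=\|h\|_q$, which is finite, is positive. We apply Lemma 1 to
$$
F(x,t)=h(x)^{q-1}K(x,t)f(t),\qquad d\mu=\tfrac13\,(f^p+\lambda^{-q}h^q+e^{-x})\,dx,
$$
with $F=0$ where $h=0$. Then $\iint F=\lambda^q$.

Let $\tau=\min(1,q)$. For $r\in I=(a,b)$ put $h_I=\chi_{(r,b)}K(f\chi_{(a,r)})$. We have $h_I\le h$ and $\|h_I\|_q\le M(I)(3\mu(I))^{1/p}$. By H\"older's inequality,
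$$
\int_r^b\!\!\int_a^rF=\int h^{q-1}h_I\le\int_Ih^{q-\tau}h_I^\tau
\le\lambda^{q-\tau}M(I)^\tau(3\mu(I))^{1+\tau/p-\tau/q}.
$$
Hence Lemma 1 gives
$$
\lambda^\tau\le c\int\Omega^\tau d\mu,\qquad\Omega(r)=\sup_{I\ni r}M(I)\mu(I)^{1/p-1/q}.
$$
If $p\le q$, then $\Omega\le M$. If $q<p$, the set $\{\Omega>z\}$ is a union of open intervals with $\mu(I)<z^{-\rho}M(I)^\rho$. Any compact subset of it is covered by two finite families of disjoint intervals of this kind. Therefore $\mu\{\Omega>z\}\le2(M/z)^\rho$. Since $\tau<\rho$, we get $\int\Omega^\tau d\mu\le cM^\tau$. In both cases $\lambda\le cM$, which proves (6).

\medskip
{\it Proof of Lemma 1.} Let $X_k\subset(r,+\infty)$ and $Y_k\subset(0,r)$ be finitely many measurable sets, possibly overlapping, and let $\Lambda_{kl}=\iint_{X_k\times Y_l}F$. We claim that for all $\gamma_k\ge0$
$$
\Big(\sum_k\gamma_k\sqrt{\Lambda_{kk}}\Big)^2\le C_1\sum_{k,l}\gamma_k\gamma_l\Lambda_{kl},\qquad C_1=Cn^2n!. \eqno(7)
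$$
Discard the indices with $\gamma_k\Lambda_{kk}=0$, and put $B_{kl}=\Lambda_{kl}/\sqrt{\Lambda_{kk}\Lambda_{ll}}$. Take any indices $k_1,\ldots,k_n$, not necessarily distinct. Integrating (5) over $x_i\in X_{k_i}$, $t_i\in Y_{k_i}$, we obtain
$$
1\le C\sum_{\pi\ne{\rm id}}\prod_iB_{k_ik_{\pi(i)}},\qquad\hbox{whence}\qquad\sum_{i\ne j}B_{k_ik_j}\ge\frac1{Cn!}.
$$
Choose the $k_i$ independently, with probabilities proportional to $\gamma_k\sqrt{\Lambda_{kk}}$. The expectation of the last inequality gives (7). By passing to the limit, (7) holds for countable families too.

The change of variable $x\mapsto\mu((0,x))$ multiplies $F$ by a product of Jacobians and so preserves (5). Thus we may assume that $\mu$ is Lebesgue measure on $(0,1)$, and extend $F$ by zero. For $0<r<1$ and $k\ge0$ take
$$
X_k=r+(2^{-k-3},2^{-k}),\qquad Y_k=r-(2^{-k-3},2^{-k}),\qquad a_k(r)=2^k\Lambda_{kk}.
$$
Clearly $a_k(r)\le2F^*(r)$. Apply (7) with $\gamma_k=(2^ka_k)^{1/2}$. Each point lies in at most three of the $X_k$ and at most three of the $Y_k$, so
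$$
\Big(\sum_ka_k(r)\Big)^2\le18\,C_1F^*(r)R(r),\qquad
R(r)=\iint_{t<r<x}\frac{F(x,t)\,dt\,dx}{\sqrt{(x-r)(r-t)}}.
$$
By Fubini's theorem, $\int_0^1R=\pi\iint F$. If $2^{-k-1}<x-t\le2^{-k}$, then $(x,t)\in X_k\times Y_k$ for every $r$ in the middle half of $(t,x)$. Consequently,
$$
\frac14\iint F\le\int_0^1\sum_ka_k(r)\,dr\le\Big(18\,C_1\int_0^1F^*\Big)^{1/2}\Big(\pi\iint F\Big)^{1/2}.
$$
Since $\iint F$ is finite, the lemma follows. $\square$

\medskip
{\bf 4.} We turn to the lower estimate. For a kernel $K$, let $\|K\|_{p,q}$ be its norm as an operator from $L_p$ to $L_q$, and put
$$
[K]_{p,q}=\Big(\int\|K(x,\cdot)\|_{p'}^q\,dx\Big)^{1/q}.
$$
By H\"older's inequality, $\|K\|_{p,q}\le[K]_{p,q}$. We use this notation also for $p=\infty$, and for matrices with the counting measure.

A {\it block} of $A$ is a kernel $a(x)A(x,t)b(t)$, where $a,b\ge0$ are finite and, for some $r$, are supported in $(r,+\infty)$ and $(0,r)$ respectively. We say that $A$ has property $\cN(p,q)$ if, for some $D$,
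$$
[K]_{p,q}\le D\|K\|_{p,q}\quad\hbox{for all blocks }K. \eqno(8)
$$
This is a restatement of the inequality in Theorem 1(a). By restricting $a,b$ to smaller sets and using monotone convergence, it suffices to verify (8) for bounded blocks with compact support.

\medskip
{\bf Lemma 2.} {\it For $1<p\le\infty$, property $\cN(p,q)$ does not depend on $q\in(0,\infty)$, and it implies $\cN(\infty,1)$.}

\medskip
{\it Proof.} We use a change of density, as in factorization theory \cite{Mau}. Assume $\cN(p,q)$, and let $K$ be a block with $[K]_{p,s}=1$, $0<s<\infty$. Put $g(x)=\|K(x,\cdot)\|_{p'}$, so that $d\nu=g^sdx$ is a probability measure. The block $K_1=g^{s/q-1}K$, taken to be zero where $g=0$, has $[K_1]_{p,q}=1$. Hence there is $f$ with $\|f\|_p=1$ and $\int|Kf/g|^qd\nu\ge(2D)^{-q}$. Since $|Kf/g|\le1$,
$$
\|Kf\|_s^s=\int|Kf/g|^sd\nu\ge(2D)^{-\max(q,s)}.
$$
This is $\cN(p,s)$.

Now let $p<\infty$ and $s=p'$. Property $\cN(p,s)$ reads $\|K\|_{L_s}\le c\|K\|_{s',s}$, and neither side changes under transposition. So the preceding argument applies to the transposed blocks $K^T$. Together with Minkowski's inequality and duality, it gives
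$$
[K]_{\infty,s}\le\int\|K(\cdot,t)\|_s\,dt=[K^T]_{p,1}\le c\|K^T\|_{p,1}=c\|K\|_{\infty,s}.
$$
Thus $\cN(\infty,s)$ holds, and therefore so does $\cN(\infty,1)$. $\square$

\medskip
{\bf Lemma 3.} {\it If $A$ has property $\cN(p,p)$, $1<p<\infty$, then $|A|$ satisfies {\rm(5)}. Property $\cN(2,2)$ is equivalent to condition {\rm(c)} of Theorem 1.}

\medskip
{\it Proof.} Assume $\cN(p,p)$. For almost every section $S$, the points $x_k,t_i$ are distinct and all $(x_k,t_i)$ are Lebesgue points of $A$. Fix such a section. Given numbers $\alpha_k,\beta_i\ge0$, apply (8) with
$$
a=\varepsilon^{-1/p}\sum_k\alpha_k\chi_{(x_k,x_k+\varepsilon)},\qquad
b=\varepsilon^{-1/p'}\sum_i\beta_i\chi_{(t_i,t_i+\varepsilon)}.
$$
Since $A$ is locally bounded, replacing it by $S_{ki}$ on each small square makes an error whose norm $[\,\cdot\,]_{p,p}$ tends to zero with $\varepsilon$. In the limit we obtain
$$
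[B]_{p,p}\le D\|B\|_{p,p}\quad\hbox{for every matrix }B=(\alpha_kS_{ki}\beta_i). \eqno(9)
$$

Take $n\ge2$ with $n>(2D)^p$. Suppose that $S$ is of order $n$ and that its modulus violates (5) with $C=n^n$. Then the diagonal entries are nonzero, and we scale the rows to have $|S_{ii}|=1$. The product of the numbers $n|S_{ij}|$, $i\ne j$, along any simple cycle is at most 1. We now use a standard diagonal scaling (cf.\ \cite{FP}). Let $d_i$ be the largest product of these numbers along a path starting at $i$, the empty path counting as 1. Then $1\le d_i<\infty$ and $n|S_{ij}|d_j\le d_i$ for $i\ne j$. The matrix $B=(d_i^{-1}S_{ij}d_j)$ has diagonal entries of modulus 1 and other entries of modulus at most $1/n$. Hence $\|B\|_{p,p}\le2$ and $[B]_{p,p}\ge n^{1/p}$, contrary to (9). This proves the first assertion.

Let $p=2$ and $n\ge\max(2,3D^2)$. Inequality (4) is trivial if some $G_{ii}=0$. Otherwise scale the columns to have $G_{ii}=1$. By (9), the largest eigenvalue $\gamma$ of $G$ is at least $n/D^2\ge3$. The other eigenvalues have sum $n-\gamma$. Applying $y\le e^{y-1}$ to each of them gives $\det G\le\gamma e^{1-\gamma}<1/2$. So (c) holds.

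Conversely, assume (c), and let $K$ be a bounded block with compact support and $[K]_{2,2}=1$. Choose the $x_k$ independently and uniformly in a bounded interval $(r,r')$ carrying $K$ in the variable $x$, and let $l\to\infty$. By Fubini's theorem and the law of large numbers, (4) holds for the Gram matrix $G$ of $K(\cdot,t_1),\ldots,K(\cdot,t_n)$, for almost all $t_1,\ldots,t_n$. Let $s_1\ge s_2\ge\ldots$ be the singular numbers of $K$, so that $\sum s_j^2=1$. Integrate (4) in $t_1,\ldots,t_n$. The Schmidt expansion and the Cauchy--Binet formula give
$$
\theta\ge\int\det G\,dt_1\ldots dt_n=\sum_{j_1,\ldots,j_n\ {\rm distinct}}s_{j_1}^2\cdots s_{j_n}^2\ge1-\binom n2s_1^2.
$$
Thus $\|K\|_{2,2}^2\ge(1-\theta)/\binom n2$, which is $\cN(2,2)$. $\square$

\medskip
{\bf Lemma 4.} {\it A nonnegative kernel satisfying {\rm(5)} has property $\cN(p,q)$ for all $1<p<\infty$, $0<q<\infty$.}

\medskip
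{\it Proof.} By Lemma 2 we may take $q=p'$. Let $K$ be a block with $\iint K^q=1$, and let $\eta=\|K\|_{p,q}\le1$. The pointwise power $H=K^{q-1}$ has $\iint H^p=1$, so $\|H^T\|_{q,p}\le1$. Therefore the operator $KH^T$ has norm at most $\eta$ on $L_q$.

Write (5) for $K$, multiply by $\prod_iH(x_i,t_i)$ and integrate in all $2n$ variables. The left side becomes 1. The term corresponding to $\pi$ factors over the cycles of $\pi$, and a cycle of length $k$ contributes
$$
\iint H(x,t)\,\big((KH^T)^{k-1}K(\cdot,t)\big)(x)\,dx\,dt
\le\eta^{k-1}\int\|H(\cdot,t)\|_p\|K(\cdot,t)\|_q\,dt\le\eta^{k-1}.
$$
Every $\pi\ne{\rm id}$ has a cycle with $k\ge2$. Hence $1\le Cn!\,\eta$. $\square$

\medskip
{\it Proof of Theorems 1 and 2.} Evidently (b) implies (a). Assume (a). By Lemmas 2 and 3, $A$ has property $\cN(\infty,1)$ and $|A|$ satisfies (5). So (6) gives the upper estimate in (3) for all $p,q$.

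Now fix any $p,q$. For a bounded block $K$ with compact support and for $f,g\ge0$, property $\cN(\infty,1)$ gives
$$
\iint g(x)|K(x,t)|f(t)\,dt\,dx\le c\|gKf\|_{\infty,1}\le c\|K\|_{p,p}\|f\|_p\|g\|_{p'}.
$$
Thus $\|\,|K|\,\|_{p,p}\le c\|K\|_{p,p}$. Applying Lemma 4 to $|A|$, we see that $A$ has property $\cN(p,p)$, and hence $\cN(p,q)$. For $p\le q$ this is the lower estimate in (3).

Let $q<p$ and $\|\cA\|<\infty$. Take finitely many disjoint intervals $(a_k,b_k)$ and points $r_k$ in them. Let $K_k$ be the restriction of $K=vAu^{-1}$ to $(r_k,b_k)\times(a_k,r_k)$. Take $f_k$ supported in $(a_k,r_k)$ and independent random signs $\varepsilon_k$. Since $|z|\le\max(|z+z'|,|z-z'|)$, we have
$$
\frac12\sum_k\|K_kf_k\|_q^q\le{\bf E}\,\Big\|K\sum_k\varepsilon_kf_k\Big\|_q^q\le\|\cA\|^q\Big(\sum_k\|f_k\|_p^p\Big)^{q/p}.
$$
Choose $f_k$ nearly extremal for $K_k$, with $\|f_k\|_p=\|K_k\|_{p,q}^{\rho/p}$. We obtain $(\sum\|K_k\|_{p,q}^\rho)^{1/\rho}\le2^{1/q}\|\cA\|$. By (8), $M\le c\|\cA\|$. This proves (b).

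By Lemma 3, (b) implies (c) and (c) implies (a). Theorem 1 is proved. We have also seen that $|A|$ satisfies (5) whenever $A\in\cM$. Conversely, a nonnegative kernel satisfying (5) has property (a) by Lemma 4. This proves Theorem 2. $\square$

\medskip
{\bf 5.} We now apply these results to particular kernels and to multipliers.

\medskip
{\bf Theorem 3.} {\it Let $\alpha\ge0$. The following kernels belong to $\cM$:

{\rm(i)} $U(x,t)\sum_{k=1}^ma_k(x)b_k(t)$, where $a_k,b_k$ are measurable and $U\ge0$ is uniformly comparable on corners with a sum of a bounded number of nonnegative products (for example, $U\in{\cal O}_n^\pm$);

{\rm(ii)} $\chi_{(0,1)}(x)(x-t)^\alpha B(x,t)$, where $B$ is real-analytic in a neighbourhood of the triangle $0\le t\le x\le1$;

{\rm(iii)} $(x-t)^\alpha k(t/x)$, where $k$ is real-analytic in a neighbourhood of $[0,1]$;

{\rm(iv)} finite sums $\sum|A_j|^{\gamma_j}$, where $A_j\in\cM$ and $\gamma_j>0$.}

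\medskip
No assumption is made on the zeros of $B$ or $k$. The first three cases follow from one lemma.

\medskip
{\bf Lemma 5.} {\it Suppose that, for some $N$, every corner is a union of at most $N$ products of measurable sets, on each of which $A=PU$, where
$$
P=\sum_{k=1}^Na_k(x)b_k(t),\qquad U_0\le{\rm Re}\,U\le|U|\le NU_0,\qquad U_0=\sum_{k=1}^N\alpha_k(x)\beta_k(t)
$$
and $\alpha_k,\beta_k\ge0$. Then $A\in\cM$.}

\medskip
{\it Proof.} We verify $\cN(2,2)$. Let $K=aAb$ be a block with $\|K\|_{L_2}=1$. For one of the product sets $R$ and one $k$, the kernel $Q=aP\alpha_k\beta_kb\chi_R$ has $\|Q\|_{L_2}\ge\delta=N^{-3}$. Moreover, $|Q|\le|K|$. Where $Q\ne0$, the ratio $V=K/Q$ satisfies ${\rm Re}\,V\ge\max(1,|V|/N)$.

The Schmidt expansion $Q=\sum s_j\phi_j(x)\psi_j(t)$ has at most $N$ terms, and $s_j\le1$. Let $\Phi$ and $\Psi$ be the Euclidean lengths of the vectors $\phi=(\phi_j)$ and $\psi=(\psi_j)$. Then $\|\Phi\|_2^2,\|\Psi\|_2^2\le N$. Where $\Phi\Psi\ne0$, put $Z=Q/(\Phi\Psi)$. We have $|Z|\le1$, and $Z$ is 1-Lipschitz in each of the unit vectors $\phi/\Phi$, $\psi/\Psi$. The set $\{|Z|<\delta/(2N)\}$ contributes at most $\delta^2/4$ to $\iint|Q|^2$.

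Divide the unit sphere into a bounded number of cells of diameter at most $\delta/(8N^2)$. There are preimages $X,Y$ of two cells under $\phi/\Phi$, $\psi/\Psi$ such that
$$
\|\Phi\chi_X\|_2\|\Psi\chi_Y\|_2\ge c(N)>0
$$
and $Z$ takes on $X\times Y$ a value $Z_0$ with $|Z_0|\ge\delta/(2N)$. On $X\times Y$ we then have $|Z/Z_0-1|\le1/(2N)$, and hence ${\rm Re}\,(ZV/Z_0)\ge1/2$. Testing $K=ZV\Phi\Psi$ on $\Psi\chi_Y$ and $\Phi\chi_X$ gives $\|K\|_{2,2}\ge c(N)\delta/(4N)$. $\square$

\medskip
{\it Proof of Theorem 3.} Case (i) is immediate. In case (ii) use the Weierstrass preparation theorem. Near any point $(x_0,t_0)$ of the triangle, either $B$ vanishes identically, or $B=(x-x_0)^jW(x,t)E(x,t)$, where $W$ is a polynomial in $t$ and $E(x_0,t_0)=1$. Cover the triangle by finitely many squares on which this holds with $|E-1|\le1/2$. Since $(x-t)^\alpha\asymp(x-r)^\alpha+(r-t)^\alpha$ on a corner, Lemma 5 applies with $U=(x-t)^\alpha E$.

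In case (iii) put $\xi=r/x$, $\zeta=t/r$. The same argument applies to the function $k(\xi\zeta)$ on $[0,1]^2$, which does not depend on $r$. In case (iv) each term belongs to $\cM$ by Theorem 2 and Remark 2. Property $\cN(2,2)$ passes to sums of nonnegative kernels, because the operator norm of each term is at most that of the sum. $\square$

\medskip
In the other direction, Theorem 2 shows that the doubling hypothesis of \cite{MRS,St} is necessary.

\medskip
{\bf Theorem 4.} {\it Let $k>0$ be continuous and nondecreasing on $\RP$, and let $\log k(y)=o(y)$ as $y\to+\infty$. Then $k(x-t)\in\cM$ if and only if $k(2y)\le ck(y)$ for some $c$ and all $y>0$.}

\medskip
The kernel $e^{x-t}\in\cM$ shows that the growth assumption cannot be dropped.

\medskip
{\it Proof.} If $k$ is doubling, then $k(x-t)\asymp k(x-r)+k(r-t)$ on corners, and Theorem 3(i) applies. Conversely, assume (5). By continuity it holds for all sections. Suppose that $k(2s)>4^Nk(s)$ for some $s,N>0$. For small $\varepsilon>0$, the function $k(y)y^{-N}e^{-\varepsilon y}$ is larger at $2s$ than anywhere on $[s/2,s]$, and it tends to zero at infinity. So it attains its maximum over $[s/2,+\infty)$ at a point $y_0>s$. Take $t_i=iy_0/(2n)$ and $x_i=y_0+t_i$. Then
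$$
k(x_i-t_j)\le k(y_0)\Big(1+\frac{i-j}{2n}\Big)^Ne^{\varepsilon(t_i-t_j)}.
$$
The exponentials cancel in every permutation product. By the inequality between the arithmetic and geometric means, $\prod_i(1+\frac{i-\pi(i)}{2n})\le\kappa_n<1$ for $\pi\ne{\rm id}$. Thus (5) gives $1\le Cn!\,\kappa_n^N$, which bounds $N$ independently of $s$. $\square$

\medskip
Finally, let $\alpha\ge1$ be real, and let $u$ be a finite weight with $u^{-1}\in L_{p'}(0,r)$ for all $r$. Denote by $W_{p,u}^\alpha$ the space of functions
$$
f(x)=Q(x)+\int_0^x(x-t)^{\alpha-1}g(t)\,dt,\qquad ug\in L_p, \eqno(10)
$$
where $Q$ is a polynomial of degree less than $\alpha$. For integer $\alpha$ these are Kudryavtsev's spaces \cite{Kud}. Their multipliers were described in \cite{Ry1} for $p=q=2$ and doubling $u^{-2}$, and exponentially decreasing weights were left there as an open question. The next statement requires no doubling.

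\medskip
{\bf Theorem 5.} {\it Let $1<p,q<\infty$, let $m$ be an integer with $1\le m\le\alpha-1$, and let $v^{-1}\in L_{q'}(0,r)$ for all $r$. Then $\varphi W_{p,u}^\alpha\subset W_{q,v}^m$ if and only if $\varphi x^k\in W_{q,v}^m$ for all integers $0\le k<\alpha$ and the functional {\rm(2)} is finite for the kernel
$$
A(x,t)=\frac{\partial^m}{\partial x^m}\big(\varphi(x)(x-t)^{\alpha-1}\big).
$$
For $m=\alpha$ and $p=q$ the same is true with the additional condition $\varphi v/u\in L_\infty$.}

\medskip
{\it Proof.} The first condition accounts for the polynomials in (10). Assume it, and let $Q=0$. If $m\le\alpha-1$, Leibniz's rule gives $(\varphi f)^{(m)}=\cA g$. By the closed graph theorem, the required inclusion is therefore equivalent to (1). The kernel is $(x-t)^{\alpha-1-m}$ times a polynomial in $t$, so Theorem 3(i) applies.

If $m=\alpha$, the kernel is a polynomial in $t$, and $(\varphi f)^{(m)}=\varphi g+\cA g$. It remains to check that boundedness of this sum forces $\varphi v/u\in L_\infty$. Suppose that $|\varphi v/u|>z$ on a set of positive measure. This set contains a subset $E_0$ of positive measure such that $vAu^{-1}$ is bounded on $\Delta\cap(E_0\times E_0)$. For $E\subset E_0$ and $g=\chi_E/u$ we have $v\cA g=O(|E|)$ on $E$. Letting $|E|\to0$, we find that $z$ does not exceed the norm of the sum. $\square$

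\end{document}
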